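\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\it Proof.}~}{\hfill$\square$\par\medskip}

\def\la{\leftarrow}
\def\ra{\rightarrow}
\def\imp{\Rightarrow}
\def\red{\vartriangleright}
\def\G{\mathcal{G}}
\def\up{^{\uparrow}}
\def\Val{\mathrm{Val}}
\def\Obs{\mathrm{Obs}}
\def\Fun{\mathrm{Fun}}
\def\Sat{\mathrm{Sat}}
\def\abs{\mathsf{abs}}
\def\app{\mathsf{app}}
\def\inn{\mathsf{in}}
\def\out{\mathsf{out}}
\def\lett{\mathsf{let}}
\def\sem#1{[\![#1]\!]}

\begin{document}

\title{On the Decidability of Type Checking\\ in Pure Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a finite functional pure type system, type checking is decidable if and
only if every type has a normal form, and conversion is decidable if and only
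if every well-typed term has one. When one of these problems is undecidable, it
is as hard as the halting problem. Which case holds can be read from the axioms
and rules in polynomial time.
\end{abstract}

\section*{Introduction}

We determine which finite functional pure type systems \cite{Barendregt} have a
decidable type checking problem, and which have a decidable conversion problem.
We attach a signed graph to each system and single out a pattern in this graph,
called a {\it configuration}. We prove that
\begin{itemize}
\item without a configuration every well-typed term is strongly normalizing,
while with one, conversion is $\Sigma^0_1$-complete,
\item without a configuration that is {\it visible} in types, every type is
strongly normalizing and type checking is decidable, while with one, type
checking is $\Sigma^0_1$-complete.
\end{itemize}
The axioms may contain cycles and the rules may have any shape. Conversion is
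$\beta$-conversion.

Two parts of this classification are classical. Van Benthem Jutting
\cite{Jutting} showed that type checking is decidable in every finite
normalizing system. In the other direction, the work of Meyer and Reinhold
\cite{MR,Reinhold} and of Howe \cite{Howe} shows that it is undecidable with a
type of all types. Coquand and Herbelin \cite{CH} extended the underlying
construction, that of a looping combinator, to inconsistent {\it logical}
systems. Such systems have a sort of propositions closed under implication. An
arbitrary system need not contain any type of the form $T \ra T$, and so need
not even contain the type of a looping combinator.

The closest recent work is OpenAI's proof that weakly normalizing pure type
systems are strongly normalizing \cite{OpenAI}, which covers non-functional
systems too. It uses a signed graph and a forbidden pattern. A relational form
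of Hurkens' paradox shows that the pattern contradicts weak normalization. When
the pattern is absent, reducibility candidates are built {\it under the
hypothesis that the system is weakly normalizing}. We take from this work the
use of the signed graph, the division of its components into three cases, the
tables of observations built in alternating stages, and the idea of wrapping
types along walks.

Two further steps are needed for the classification. The first is to remove the
hypothesis of weak normalization. We use the marked terms of de Vrijer
\cite{deVrijer} and a variant of the order ``subterm or type'' of Dowek, Huet
and Werner \cite{DHW}. In the cube, these authors deduce the well-foundedness
of their order from normalization. Here we prove well-foundedness directly, and
normalization follows.

The second and main step is to get arbitrary computations, and not just one
term without a normal form, from every configuration. We show that a
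configuration supports a calculus of continuations, and a monadic logic in
which Burali-Forti's paradox goes through, as in Girard's thesis \cite{Girard}.
The paradox then serves as a clock for a Turing machine.

The undecidability proof does not use functionality. The normalization proof
does, and we do not classify the non-functional systems.

\section{Pure Type Systems and their Graphs}

\begin{definition}[Pure type system]
A {\rm system} consists of a finite set of sorts, a set of axioms $s:s'$ and a
set of rules $(a,b,c)$. Its terms are
$$T~::=~s~|~x~|~(T~T)~|~\lambda x{:}T.T~|~\Pi x{:}T.T$$
and its typing rules are those of \cite{Barendregt}. In particular the rule
$(a,b,c)$ gives $\Pi x{:}A.B:c$ from $A:a$ and $B:b$. The system is {\rm
functional} if $s'$ is determined by $s$, and $c$ by $a$ and $b$.
\end{definition}

We fix a functional system and write $\red$ for one step of $\beta$-reduction.
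We use freely the following results of \cite{Barendregt}: confluence,
generation, thinning, substitution, subject reduction, uniqueness of types up
to conversion, and the fact that the type of a term is a sort or has a sort.

If $\Gamma \vdash T:s$, we say that $T$ is a {\it type of sort $s$} and that
the terms of type $T$ have {\it class} $s$. Variables, abstractions and
applications always have a class. Sorts and classes are unique, and are
preserved by reduction and well-typed substitution. The {\it rule} of an
abstraction is the rule that forms its type, and the rule of $(t~u)$ is the one
that forms the type of $t$. If the latter is $(a,b,c)$, then $u$, $(t~u)$ and
$t$ have classes $a$, $b$ and $c$. A term is {\it neutral} if it is a variable
applied to zero or more arguments.

The sorts $s$ for which there is a type of sort $s$ are those that occur in an
axiom, and those generated from them by the rules. We delete the other sorts
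and the rules that mention them, since no derivation uses these.

\begin{prop}\label{dec}
If every type has a normal form, then type checking is decidable.
\end{prop}

\begin{proof}
We can compute the sort of a normal term that is already known to be a type.
For a sort we read the axiom, and for a product we use recursion and read the
rule. For $(x~u_1 \dots u_n)$ we instantiate the declared type of $x$ with each
$u_i$ in turn, normalizing at every step.

Now, given a well-formed context and a term, we compute the normal form of its
type, or fail, by recursion on the term. By generation, it suffices to compare
normal forms of types, except for $\lambda x{:}A.t$. There we also need the
sort, if any, of the normal type found for $t$, and the first paragraph
provides it. To check $\Gamma \vdash t:T$, we check $\Gamma$ from left to
right, check that $T$ is a sort or a type, and compare its normal form with the
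type computed for $t$.
\end{proof}

\begin{definition}[Graph]
The graph $G$ has the sorts as vertices. Each rule $(a,b,c)$ gives a {\rm
negative} edge from $a$ to $c$ and a {\rm positive} edge from $b$ to $c$. A
walk, possibly empty, is {\rm even} or {\rm odd} according to its number of
negative edges, and {\rm positive} if it has none. A {\rm component} is a
strongly connected component.

For a set $X$ of sorts, $X\up$ is the set of sorts reached by a positive walk
from some $s'$ such that $s:s'$ is an axiom with $s \in X$.
\end{definition}

Notice that the head of a neutral type whose sort is in $X$ has its class in
$X\up$.

\begin{definition}[Configuration]
A component $C$ of $G$ is {\rm odd} if it contains an odd closed walk, and {\rm
branching} if some rule has its three sorts in $C$. A {\rm quantifier} of $C$
is a sort $q \in C\up$ for which there is a rule $(q,b,c)$ with $b,c \in C$.

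The graph $G_C$ has vertex set $C\up$. Each rule $(a,b,c)$ with $b \in C\up$
gives it a positive edge from $b$ to $c$ and, if $a \in C\up$, a negative edge
from $a$ to $c$.

A {\rm configuration} is a pair $(C,D)$, where $C$ is an odd branching
component of $G$ and $D$ is a component of $G_C$ such that
\begin{itemize}
\item[(i)] some negative edge of $G_C$ has both ends in $D$,
\item[(ii)] there is a rule $(a,b,c)$ with $a \in D\up$ and $b,c \in D$,
\item[(iii)] from some vertex of $D$, both an even and an odd walk of $G_C$
lead to quantifiers of $C$.
\end{itemize}
\end{definition}

One may think of the types with sort in $C$ as propositions, and of those with
sort in $D$ as domains of quantification. The three conditions say that these
domains admit power sets, that they are polymorphic, and that one can quantify
over both the even and the odd iterates of the power set.

\begin{definition}[Visible sorts]
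Let $U$ and $J$ be the least sets of sorts such that
\begin{itemize}
\item $J$ contains $U$ and the right-hand sides of the axioms, and is closed
under positive edges,
\item for each rule $(a,b,c)$, if $c \in U$ then $b \in U$, and if $b \in J$
then $a \in U$.
\end{itemize}
A configuration $(C,D)$ is {\rm visible} if $C \subseteq U$.
\end{definition}

A sort with a walk to $U$ is in $U$, so $U$ is a union of components. The
existence of a configuration, visible or not, is decided in polynomial time by
graph searches.

For example, the cube has no configuration, because (ii) always fails. System
$U$ has the configuration $(\{*\},\{\square\})$, which is not visible. The
system with $*:*$ has a visible one. For a less familiar example, write $(a,b)$
for $(a,b,b)$, and take the axioms $p_i:k_i$ ($i=1,2,3$) and $k_1:m$, with the
rules
$$(p_1,p_2),~(p_2,p_3),~(p_3,p_1),\quad (k_1,k_2),~(k_2,k_1),~(m,k_1),\quad
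(k_1,p_1),~(k_2,p_1).$$
This system has no type $T \ra T$, but it has the configuration
$(\{p_1,p_2,p_3\},\{k_1,k_2\})$. If either of the last two rules is removed, no
configuration remains.

\section{Marked Terms}

\subsection{Definition}

\begin{definition}[Marked terms]
$$T~::=~s~|~x~|~(T~T)^{\Pi x:T.T}~|~\lambda x{:}T.T~|~\Pi x{:}T.T$$
The {\rm contents} $t^\#$ of $t$ is obtained by erasing the marks. Substitution
and reduction also act inside marks. If $P = \Pi x{:}A.B$, we write $P\langle
u\rangle$ for $B[x \la u]$. We write $t \red_h t'$ if $t$ is a redex applied to
zero or more arguments and $t'$ is obtained by contracting this redex.
\end{definition}

\begin{definition}[Well-marked terms]
A sort is {\rm well-marked}. Another marked term is well-marked in $\Gamma$ if
its contents is well-typed in $\Gamma$, its immediate subterms (the mark
included) are well-marked in their contexts and, when it has the form
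$(t~u)^P$, we have $\Gamma \vdash t^\#:P^\#$.
\end{definition}

The type, class and rule of a marked term are those of its contents, and we
omit $\#$ where an unmarked term is expected.

\begin{prop}\label{mark}
Well-marked terms are closed under reduction and under well-typed substitution
of well-marked terms. Every well-typed term is the contents of a well-marked
term. If $t^\# \red u$, then $t \red t'$ for some $t'$ with $t'^\# = u$.
\end{prop}

\begin{proof}
The first claim follows by induction on terms from the corresponding facts for
unmarked terms. For the second, we mark the subject and the type of a judgement
together, by induction on its derivation. In the application rule, the marked
type $P$ of the function serves as the mark, and $P\langle u\rangle$ as the
marked type of the result. The third claim is immediate.
\end{proof}

\subsection{Good terms}

\begin{definition}[Good terms]
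We write $t \succ t'$ if $t'$ is an immediate subterm of $t$ (the mark
included), or $t \red t'$, or $t = (t_1~u)^P$ and $t' = P\langle u\rangle$. A
term is {\rm below} $t$ if it is reached from $t$ by one or more such steps. A
term is {\rm good} if it starts no infinite sequence of such steps. A
well-marked application $(t~u)^P$ is {\rm ready} if $t$, $u$, $P$ and $P\langle
u\rangle$ are good.
\end{definition}

The contents of a good term is strongly normalizing. Sorts and variables are
good, and so are products and abstractions whose two components are good.

\begin{prop}\label{expand}
A ready application $w$ is good if it is neutral, or if $w \red_h w'$ with $w'$
good.
\end{prop}

\begin{proof}
Let $w = (t~u)^P$. We use induction on the sum of the lengths of the longest
reductions of $t$, $u$ and $P$. We only have to consider a reduct $w_1 =
(t_1~u_1)^{P_1}$ obtained by a step other than the head step. It is ready,
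because $P\langle u\rangle \red^* P_1\langle u_1\rangle$. In the first case it
is neutral. In the second, $w_1 \red_h w'_1$ with $w' \red^* w'_1$. So the
induction hypothesis applies.
\end{proof}

\begin{definition}[Stable sorts]
A sort $a$ is {\rm stable} if $t[x \la u]$ is good whenever $A$ has sort $a$ in
$\Gamma$, $t$ is good and well-marked in $\Gamma,x{:}A,\Gamma'$, and $u$ is
good, well-marked and of type $A$ in $\Gamma$.
\end{definition}

\begin{prop}\label{ready}
If $a$ is stable, every ready application $(t~u)^P$ of rule $(a,b,c)$ is good.
\end{prop}

\begin{proof}
By induction on $t$ along $\succ$, using Proposition~\ref{expand}. If $t$ is an
abstraction, the head reduct of the application is good by stability. If $t
\red_h t'$, it is good by the induction hypothesis. Otherwise $t$ is neutral.
\end{proof}

Until Proposition~\ref{stable} we fix a component $C$ that is not the first
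member of a configuration. We assume that every sort outside $C$ with a walk to
$C$ is stable, and we prove that the sorts of $C$ are stable. A {\it $C$-type}
is a type whose sort is in $C$.

\subsection{Candidates}

Let $\Omega$ be an infinite context that declares infinitely many variables of
every type formed over it. Up to renaming, it contains every finite well-formed
context. Let $\G$ be the set of good terms that are well-marked over $\Omega$.

\begin{definition}[Candidates]
A {\rm candidate} is a subset $X$ of $\G$ that contains the sorts, products and
neutral terms of $\G$, and that contains each $t \in \G$ such that $t \red_h t'
\in X$.

Given a product $T$ over $\Omega$, a candidate $X$ and candidates $Y(u)$, let
$\Fun(T,X,Y)$ be the set of $t \in \G$ such that $(t~u)^P \in Y(u)$ for every
ready application with $P^\# =_\beta T$ and $u \in X$.
\end{definition}

Candidates form a complete lattice. By Proposition~\ref{expand}, $\Fun(T,X,Y)$
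is a candidate. It decreases with $X$ and increases with $Y$.

We shall define a nonempty set $\Val(K)$ of {\it values} for each type $K$ over
$\Omega$, up to conversion. An {\it environment} $\rho$ for $\Gamma$ gives each
declaration $x{:}A$ a well-marked term $x\rho$ of type $A\rho$ over $\Omega$,
and a value $\rho(x) \in \Val(A\rho)$. Here $t\rho$ denotes the result of
substituting the terms $x\rho$ in $t$.

We shall also define a candidate $\|T\|_\rho$ for each type or sort $T$. It is
$\G$ unless $T$ is a $C$-type with a normal form. It depends only on the
conversion class of $T$, and does not change when $\rho$ is extended. If $T =
\Pi x{:}A.B$ is a $C$-type with a normal form, then
$$\|T\|_\rho \mbox{~~and~~} \Fun\Big(T\rho,~\|A\|_\rho,~u \mapsto
\bigcap_{v \in \Val(A\rho)} \|B\|_{\rho[x \mapsto (u,v)]}\Big) \eqno(*)$$
contain the same terms of type $T\rho$. There are three cases.

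\paragraph{Case 1: $C$ is not odd.}
All the sets $\Val(K)$ are singletons. The sorts of $C$ can be given signs that
are kept by positive edges and changed by negative ones. Put $X_s = \G$ for $s
\notin C$, and consider the equations
$$X_c = \bigcap~\{\Fun(T,X_a,u \mapsto X_b)~|~T \mbox{ a product over } \Omega
\mbox{ of rule } (a,b,c)\} \qquad (c \in C).$$
They are monotone once inclusion is reversed at the sorts of one sign. So they
have a solution by Tarski's theorem, as in \cite{Mendler}. We let $\|T\|_\rho =
X_s$ for $T$ normal of sort $s$.

\paragraph{Case 2: $C$ is odd and not branching.}
Each $\Val(K)$ is the set of all candidates. We define $\|T\|_\rho$ by
recursion on the normal $C$-type $T$. It is $\G$ for a sort, $\rho(x)$ for a
neutral type with head $x$, and the right-hand set of $(*)$ for a product.

\paragraph{Case 3: $C$ is odd and branching.}
This case occupies the next subsection.

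\subsection{Observations}

Let $H$ be the set of vertices of $G_C$ from which a walk of $G_C$ leads to a
quantifier. A sort of $H$ is {\it plus} if all these walks are even, {\it
minus} if all are odd, and {\it mixed} otherwise. In $G_C$, a predecessor of a
sort of $H$ is in $H$, and a predecessor of a mixed sort is mixed. Between
sorts of $H$ that are not mixed, positive edges keep the sign and negative
edges change it. No quantifier is minus.

A type over $\Omega$ is {\it proper} if it has a normal form and its sort is in
$H$. If $K$ is not proper, we let $\Val(K) = \{\bullet\}$. A value of a proper
type is called plus, minus or mixed after the sort of this type.

\begin{definition}[Observations]
The sets $\Obs(K)$ are generated as follows.
\begin{itemize}
\item If $K =_\beta s$ with $s \in C$, the empty sequence $\varepsilon$ is in
$\Obs(K)$.
\item If $K =_\beta \Pi x{:}A.B$ has its sort in $H$, $N$ is a term of type $A$
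taken up to conversion, $v \in \Val(A)$ and $\pi \in \Obs(B[x \la N])$, then
$(N,v)\pi \in \Obs(K)$.
\end{itemize}
For plus values, $v \sim_n v'$ means that $v$ and $v'$ agree on the
observations whose minus values all have rank $<n$. A function on the
observations of a type of minus sort has {\rm rank $\leq n$} if its result does
not change when the plus values in an observation are replaced by
$\sim_n$-related ones.
\end{definition}

A type that has an observation has its sort in $C\up$. Hence a proper type $A$
whose values occur in $\Obs(K)$ has its sort joined to that of $K$ by a
negative edge of $G_C$ followed by a positive walk. So, apart from $\bullet$
and mixed values, the observations of a type of plus sort contain only minus
values, and conversely. Those of a type of mixed sort contain neither.

\begin{prop}
There are sets $\Val(K)$, for $K$ proper, such that $\Val(K)$ consists of all
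functions from $\Obs(K)$ to candidates if the sort of $K$ is mixed or plus, and
of those of finite rank if it is minus.
\end{prop}

\begin{proof}
We first treat the mixed components $D$ of $G_C$, each after those that have a
walk to it. Such a $D$ satisfies (iii), so it fails (i) or (ii). If it fails
(i), the values that occur in $\Obs(K)$ belong to earlier components.

Suppose it fails (ii). Say that a type has {\it size} $n$ if it is convertible
to a type in which, descending through the products of sort in $D$, one meets
$n$ such products and stops only at sorts, neutral types or types of sort
outside $D$. The size is unique by confluence, and a proper type has one. It is
unchanged by substitution for a variable whose class is outside $D\up$. Now
suppose that $K$ and $A$ have their sorts in $D$ and that values of $A$ occur
in $\Obs(K)$. Then $A$ is a domain reached from $K$ by instantiating products
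whose rules $(a,b,c)$ have $b,c \in D$, and hence $a \notin D\up$. So $A$ is
smaller than $K$, and we can define $\Val(K)$ by recursion on the size.

Next we build sets $V_n(K)$, for all proper $K$ of plus or minus sort at once.
For a plus sort, $V_n(K)$ consists of the functions on observations whose minus
values are taken in the sets $V_{n-1}$, where $V_{-1}$ is empty. For a minus
sort, it consists of the functions on observations whose plus values are taken
in the sets $V_n$. Inclusions $V_{n-1} \subseteq V_n$ at minus sorts give
surjective restrictions $V_{n+1} \ra V_n$ at plus sorts, and these give
inclusions $V_n \subseteq V_{n+1}$ at minus sorts. At minus sorts we let
$\Val(K)$ be the union of the $V_n(K)$. This determines $\Obs(K)$ and $\Val(K)$
at plus sorts, where restriction identifies $\Val(K)/{\sim_n}$ with $V_n(K)$.
Therefore, at minus sorts, $V_n(K)$ is identified with the set of functions on
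$\Obs(K)$ of rank $\leq n$.
\end{proof}

\begin{definition}[Value of a term]\label{value}
Let $t$ be an unmarked term of type $T$ that is a $C$-type or has its class in
$H$. We define a function $\sem{t}_\rho$ from $\Obs(T\rho)$ to candidates. For
a type $A$, we write $|A|_\rho$ for $\sem{A}_\rho(\varepsilon)$ if $A$ is a
$C$-type, and for $\G$ otherwise. The rule of $t$, if any, is written
$(a,b,c)$.
\begin{enumerate}
\item $\sem{x}_\rho = \rho(x)$ if $\rho(x) \neq \bullet$. Any other variable, a
sort, and an application with $c \notin H$ have the constant value $\G$.
\item If $c \in H$, then $\sem{(t_1~t_2)}_\rho(\pi) =
\sem{t_1}_\rho((t_2\rho,v)\pi)$, where $v = \sem{t_2}_\rho$ if the type of
$t_2\rho$ is proper, and $v = \bullet$ otherwise.
\item If $b \in C\up$, then $\sem{\lambda x{:}A.t_1}_\rho((N,v)\pi)$ is
$\sem{t_1}_{\rho[x \mapsto (u,v)]}(\pi)$ if some $u \in |A|_\rho$ of type
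$A\rho$ has $u^\# =_\beta N$, and is $\G$ otherwise.
\item If $c \in C$, then $|\Pi x{:}A.B|_\rho = \Fun(t\rho,~|A|_\rho,~u \mapsto
\bigcap_v |B|_{\rho[x \mapsto (u,v)]})$.
\end{enumerate}
The remaining abstractions and products have no observation.

These clauses {\rm visit} $t_1$, visit $t_2$ if its class is in $H$, and visit
$A$ and $B$ if they are $C$-types. The term $t$ is {\rm clean} if every
application with $c \notin H$ that is $t$ itself or is recursively visited is
neutral.
\end{definition}

The value depends only on the conversion classes of the contents of the terms
$x\rho$, so the choice of $u$ in clause 3 is immaterial. For clause 2 to make
sense, a term of minus class must have a value of finite rank. This is proved
together with the definition, by the following proposition. Two environments,
or two observations, are {\it $(n,m)$-close} if they differ only in their plus
values, these are related by $\sim_{n+m}$, and their minus values have rank
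$\leq n$.

\begin{prop}
If $t$ has $m$ nodes, and both $\rho,\rho'$ and $\pi,\pi'$ are $(n,m)$-close,
then $\sem{t}_\rho(\pi) = \sem{t}_{\rho'}(\pi')$. In particular, if the class
of $t$ is minus, then $\sem{t}_\rho$ has rank $\leq n+m$.
\end{prop}

\begin{proof}
By induction on $t$. For a variable this is the definition of $\sim_n$ and of
the rank. For an abstraction, the two tests on $|A|$ agree by the induction
hypothesis, and the first pair moves from the observation to the environment.
For a product whose codomain is visited, $a$ is a quantifier or is outside
$C\up$. So $a$ is not minus, and extending $\rho$ and $\rho'$ by the same pair
keeps them close.

Let $t = (t_1~t_2)$, where $t_i$ has $m_i$ nodes, and let $v$ and $v'$ be the
values passed in clause 2. If they are mixed or $\bullet$, then $v = v'$. If
they are minus, then $v = v'$ has rank $\leq n+m_2$, and we apply the induction
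hypothesis to $t_1$ with $(n+m_2,m_1)$. If they are plus, the induction
hypothesis for $t_2$ with $(n+m_1,m_2)$ gives $v \sim_{n+m_1} v'$, and we apply
it to $t_1$ with $(n,m_1)$.
\end{proof}

Normal terms are clean. We complete Case 3 by letting $\|T\|_\rho = |T|_\rho$
for $T$ normal. Clause 4 gives $(*)$.

\begin{prop}[Substitution]\label{subst}
Let $t$ be clean in $\Gamma,x{:}A$ and let $\Gamma \vdash u:A$. Suppose either
that $x$ has its class outside $C\up$ and $v = \bullet$, or that $A\rho$ is
proper, $u$ is clean and $v = \sem{u}_\rho$. Then $t[x \la u]$ is clean and
$\sem{t[x \la u]}_\rho = \sem{t}_{\rho[x \mapsto (u\rho,v)]}$.
\end{prop}

\begin{proof}
By induction on $t$, allowing further declarations after $x$. A visited
variable has its class in $C\up$, so $x$ is visited only in the second
situation. The head of a visited application with $c \notin H$ has its class in
$C\up \setminus H$. It is therefore not $x$, and the application stays neutral.
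The other clauses commute with substitution.
\end{proof}

\subsection{Normalization}

We return to the three cases together. An environment $\rho$ is {\it valid} if
$x\rho \in \|A\|_\rho$ for each declaration $x{:}A$, and $x\rho$ is a variable
whenever the class of $x$ has no walk to $C$. A valid environment can always be
extended with a fresh variable of $\Omega$ and any value. A good term $t$ is
{\it adequate} if $t\rho \in \|T\|_\rho$ whenever $t$ is well-marked of type
$T$ in a context for which $\rho$ is valid.

\begin{prop}\label{sound}
In Case 3, let $t$ be good and well-marked, with $t^\#$ clean. Suppose that all
terms below $t$ are adequate and that $\rho$ is valid. Then every reduct of
$t^\#$ is clean and has the same value in $\rho$ as $t^\#$.
\end{prop}

\begin{proof}
By induction on $t$ along $\succ$. By Proposition~\ref{mark}, it is enough to
treat one step. If $t$ is an abstraction or a product with a visited domain
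$A$, the induction hypothesis gives $|A|_\rho = \|A\|_\rho$. Hence the extended
environments in clauses 3 and 4 are valid, and a step in a visited subterm is
covered by the induction hypothesis. A step in a subterm that is not visited
changes no conversion class and keeps neutral terms neutral.

There remains the contraction of $t = ((\lambda x{:}A.t_1)~t_2)^P$. Since
$t^\#$ is clean, its rule has $c \in H$ and $b \in C\up$, so $a \in H$ or $a
\notin C\up$. Since $A$ is adequate, $A\rho$ is good, and so it is proper when
$a \in H$. Since $t_2$ is adequate, $t_2\rho \in \|A\|_\rho = |A|_\rho$, and
the test in clause 3 succeeds. Proposition~\ref{subst} concludes.
\end{proof}

\begin{prop}\label{inst}
Let $t = (t_1~u)^{\Pi x:A.B}$ be good and well-marked, of rule $(a,b,c)$ with
$c \in C$. Suppose that all terms below $t$ are adequate and that $\rho$ is
valid. Then $\|B\|_{\rho[x \mapsto (u\rho,v)]} \subseteq \|B[x \la u]\|_\rho$
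for some value $v$.
\end{prop}

\begin{proof}
Both $B$ and $B[x \la u]$ are below $t$, so they have normal forms. They have
the same sort $b$. This settles Case 1, and also the other cases when $b \notin
C$. So let $b \in C$.

In Case 2, a product of sort in $C$ has at most one component that is a
$C$-type. So the normal form of $B$ is a chain of products that ends with a
sort, a neutral type, or a product with no such component. If this end is not a
neutral type with head $x$, substitution and normalization keep the chain and
the form of its end, and any $v$ gives equality. Otherwise they keep the chain
and replace its end by another $C$-type. The candidate of the chain is either
increasing or decreasing in the candidates taken by its end. We take for $v$
the least candidate in the first situation, and $\G$ in the second.

In Case 3, $a$ is a quantifier or is outside $C\up$. If it is a quantifier,
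then $A\rho$ is proper, because $A$ is adequate. Let $B_0$ and $u_0$ be reducts
of $B$ and $u$ with normal contents. By Proposition~\ref{subst}, $B_0[x \la
u_0]$ has clean contents, and for some $v$ we have $|B_0[x \la u_0]|_\rho =
\|B\|_{\rho[x \mapsto (u\rho,v)]}$. The term $B_0[x \la u_0]$ is below $t$. So,
by Proposition~\ref{sound}, the left-hand side is $\|B[x \la u]\|_\rho$.
\end{proof}

\begin{prop}\label{stable}
Every good term is adequate, and the sorts of $C$ are stable.
\end{prop}

\begin{proof}
We prove adequacy by induction on $t$ along $\succ$. Sorts and variables are
immediate. If $t$ is a product or an abstraction, the induction hypothesis,
with a fresh variable for the bound one, shows that $t\rho$ is good. This is
enough unless $t = \lambda x{:}A.t_1$ and its type $\Pi x{:}A.B$ is a $C$-type
with a normal form. In that case, take a ready application $(t\rho~u)^P$ with
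$u \in \|A\|_\rho$, and a value $v$. The environment $\rho' = \rho[x \mapsto
(u,v)]$ is valid, so the head reduct $t_1\rho'$ is in $\|B\|_{\rho'}$. By
Proposition~\ref{expand} the application is good, and hence in $\|B\|_{\rho'}$.
We conclude with $(*)$.

Let $t = (t_1~u)^P$ have rule $(a,b,c)$. The induction hypothesis applies to
$t_1$, $u$, $P$ and $P\langle u\rangle$, so $t\rho$ is ready.
\begin{itemize}
\item If $c \in C$, we use $(*)$ for $t_1\rho$, and then
Proposition~\ref{inst}.
\item If $c \notin C$ has a walk to $C$, the same holds for $a$ and $b$. Then
$t\rho$ is good by Proposition~\ref{ready}, and nothing more is required.
\item If $c$ has no walk to $C$, neither has the class of the head of $t$. If
this head is a variable, $t\rho$ is neutral. Otherwise $t \red_h t'$, and so
$t\rho \red_h t'\rho \in \|T\|_\rho$. In both situations $t\rho$ is good by
Proposition~\ref{expand}, and therefore belongs to $\|T\|_\rho$.
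\end{itemize}

For stability, regard $\Gamma$ as a part of $\Omega$, and let $\rho$ send each
variable to itself, with any values. This environment is valid, so $u \in
\|A\|_\rho$. Extend it by $x \mapsto (u,v)$, and by fresh variables for
$\Gamma'$. The adequacy of $t$ shows that a renaming of $t[x \la u]$ is good.
\end{proof}

\begin{prop}\label{exposed}
In a well-marked type, the argument of every application has its class in $U$.
\end{prop}

\begin{proof}
Call a term {\it exposed} if, whenever its type is convertible to a type $\Pi
x_1{:}A_1 \dots \Pi x_n{:}A_n.B$ with $n \geq 0$, the sort of $B$ is in $J$.
Types are exposed, and this includes all domains and marks. Terms with class in
$U$ are exposed, and so is the body of an exposed abstraction. An exposed
application of rule $(a,b,c)$ has $b \in J$, so $a \in U$ and $c \in J$. Its
function is exposed, because substitution preserves leading products and their
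sorts. Hence all subterms of a type are exposed.
\end{proof}

\begin{theorem}\label{norm}
If there is no configuration, every well-typed term is strongly normalizing. If
there is no visible configuration, every type is strongly normalizing.
\end{theorem}

\begin{proof}
By Proposition~\ref{stable} and induction on the components, all sorts are
stable in the first case, and all sorts of $U$ in the second. By structural
induction, a well-marked term is good if all the arguments in it have stable
classes. Indeed, in an application $(t~u)^P$, stability shows that $P\langle
u\rangle$ is good, and then Proposition~\ref{ready} applies. We conclude with
Propositions~\ref{mark} and~\ref{exposed}.
\end{proof}

\section{Computing with a Configuration}

We now fix a configuration $(C,D)$. We work over a context $\Gamma_0$ that
provides, for each sort $s$, a normal type $Z_s$ of sort $s$ and a variable
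$z_s:Z_s$. Finitely many more variables will be added to $\Gamma_0$ along the
way.

\subsection{Negations and boxes}

The following construction is used twice. We are given an {\it answer type} $O$
and a set of one-hole contexts from $O$ to $O$. This set contains the empty
context and is closed under composition, and its members capture no variable.
We write $\gamma \leadsto \gamma'$ if $\gamma \red^* E[\gamma']$ for such a
context $E$. A negative edge, coming from a rule $(a,b,c)$, is {\it usable} if
we are given a type $O_b$ of sort $b$ and contexts $\mathsf{up}$ from $O$ to
$O_b$ and $\mathsf{down}$ from $O_b$ to $O$ such that
$\mathsf{down}[\mathsf{up}[\gamma]] \leadsto \gamma$.

\begin{definition}[Negation, box]
Let $\Delta$ be a list of declarations. Below, $\gamma$ ranges over the terms
of type $O$ under $\Delta$, and $\vec u$ over the lists of terms that can be
substituted for $\Delta$. A type $B$ {\rm negates} $\Delta$ if there are term
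schemes $\abs(\Delta.\gamma):B$ and $\app(k,\vec u):O$, for $k:B$, such that
$$\app(\abs(\Delta.\gamma),\vec u) \leadsto \gamma[\Delta \la \vec u].$$
It {\rm boxes} $\Delta$ if there are term schemes $\inn(\vec u):B$ and
$\lett(k,\Delta.\gamma):O$, for $k:B$, such that
$$\lett(\inn(\vec u),\Delta.\gamma) \leadsto \gamma[\Delta \la \vec u].$$
All schemes must commute with substitution. When $\Delta$ is $x{:}A$, we say
that $B$ negates or boxes $A$.
\end{definition}

Every type boxes itself, with $\inn(u) = u$ and $\lett(k,x.\gamma) = \gamma[x
\la k]$. We {\it carry} a type $B$ along a walk that starts at its sort as
follows. The positive edge of a rule $(a,b,c)$ replaces $B$ by $Z_a \ra B$. Its
negative edge, if usable, replaces $B$ by $B \ra O_b$.

\begin{prop}\label{walk}
Carrying along an even walk turns a negation of $\Delta$ into a negation of
$\Delta$, and a box into a box. Carrying along an odd walk exchanges the two.
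\end{prop}

\begin{proof}
For a positive edge, put a vacuous abstraction in front of $\abs$ or $\inn$,
and replace $k$ by $(k~z_a)$ in $\app$ or $\lett$. For a negative edge, a box
gives a negation by the first line below, and a negation gives a box by the
second.
$$\begin{array}{ll}
\abs(\Delta.\gamma) = \lambda k{:}B.\,\mathsf{up}[\lett(k,\Delta.\gamma)]
\qquad & \app(k,\vec u) = \mathsf{down}[(k~\inn(\vec u))]\\[2pt]
\inn(\vec u) = \lambda k{:}B.\,\mathsf{up}[\app(k,\vec u)]
& \lett(k,\Delta.\gamma) = \mathsf{down}[(k~\abs(\Delta.\gamma))]
\end{array}$$
\end{proof}

\subsection{A calculus of continuations}

A one-hole context is {\it inert} if it is composed of vacuous abstractions
with normal domains and of contexts $(f~[~]~\vec z)$, where $f$ and $\vec z$
are variables of $\Gamma_0$. An inert context filled with a variable is a
normal term.

Let $(a,b,c)$ and $(a',b',c')$ be rules with $a,c,a',c' \in C$. There is an
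inert context from $Z_b$ to $Z_{b'}$. Indeed, start with $\lambda
y{:}Z_a.[~]$, whose type has sort $c$, and follow a walk from $c$ to $a'$. At a
positive edge, add a vacuous abstraction. At the negative edge of a rule
$(a'',b'',c'')$, if the context $E$ built so far has type $T$, declare $f:T \ra
Z_{b''}$ and pass to $\lambda y{:}T.(f~E)$. At the end, apply a new variable of
type $T \ra Z_{b'}$.

Since $C$ is odd, we can fix a rule $(a_0,b_0,c_0)$ with $a_0,c_0 \in C$. We
take the answer type $O = Z_{b_0}$ and the inert contexts. All negative edges
inside $C$ are then usable.

\begin{prop}\label{neg}
Let $\Delta$ be $(h{:}B)$, $(h'{:}A,h{:}B)$ or $(x{:}K,h{:}B)$, where $A$ and
$B$ are $C$-types, $h'$ does not occur in $B$, and the sort of $K$ is a
quantifier of $C$. For every $s \in C$, some type of sort $s$ negates $\Delta$.
\end{prop}

\begin{proof}
Any two sorts of $C$ are joined inside $C$ by walks of both parities. With
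Proposition~\ref{walk} this settles the first form, and it shows that any one
sort of $C$ is enough for the other two. For the third form, take a rule
$(q,b,c)$ with $q$ the sort of $K$ and $b,c \in C$, and a negation $B'$ of $B$
of sort $b$. Then $\Pi x{:}K.B'$ negates $\Delta$. For the second, take a rule
$(a,b,c)$ inside $C$, a box $A'$ of $A$ of sort $a$, and a negation $B'$ of $B$
of sort $b$. Then $A' \ra B'$ negates $\Delta$, with the schemes $\lambda
k{:}A'.\,\abs(h.\lett(k,h'.\gamma))$ and $\app((k~\inn(u')),u)$.
\end{proof}

\begin{definition}[Formulas]
{\rm Expressions} are terms with additional formal symbols $\neg_s(B)$,
$\neg_s(A,B)$ and $\neg_s(x{:}K,B)$, for $s \in C$. Each symbol also records
the sorts of its arguments. The {\rm unfolding} of an expression replaces these
symbols by the types of Proposition~\ref{neg}, built with fixed walks. An
expression is typed through its unfolding, and a {\rm formula} is an expression
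whose type is a sort of $C$.
\end{definition}

Unfolding commutes with substitution, so it preserves conversion. Reduction of
expressions is confluent, so two convertible formulas $\neg_s(\Delta)$ and
$\neg_{s'}(\Delta')$ have the same symbol and convertible arguments.

\begin{definition}[Witnesses and commands]
Hypotheses $h{:}A$, where $A$ is a formula, do not occur in expressions. Let
$e_0,e_1:O$ be two new variables.
\begin{itemize}
\item A hypothesis $h{:}A$ is a {\rm witness} of $A$. If $\gamma$ is a command
under $\Delta$, then $\lambda\Delta.\gamma$ is a witness of $\neg_s(\Delta)$.
Convertible formulas have the same witnesses.
\item The variables $e_0$ and $e_1$ are {\rm commands}. So is $p(\vec u)$ if
$p$ is a witness of $\neg_s(\Delta)$ and $\vec u$ gives an expression of type
$K$ for $x{:}K$, and witnesses for the hypotheses of $\Delta$.
\end{itemize}
A command {\rm runs} by the step $(\lambda\Delta.\gamma)(\vec u) \mapsto
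\gamma[\Delta \la \vec u]$.
\end{definition}

We unfold witnesses and commands to well-typed terms by means of $\abs$ and
$\app$. By the remark on confluence, the two schemes that meet in a step belong
to the same symbol. So a step leads from a command to a command, and their
unfoldings are related by $\leadsto$.

For each $b \in C\up$, choose $s_b \in C$ whose type has a positive walk to
$b$. Carrying $s_b$ along this walk gives a type $S_b = Z_{a_1} \ra \dots \ra
Z_{a_n} \ra s_b$ of sort $b$. We write $\lambda\_.A$ for a constant function
of such a type, and $(F~\vec z)$ for the application of $F$ to
$z_{a_1},\dots,z_{a_n}$. Fix a quantifier $q$, put $o = s_q$ and $\neg =
\neg_o$, and define
$$A \imp B = \neg(\neg\neg A,\neg B), \qquad \forall_s x{:}K.A =
\neg_s(x{:}K,\neg A).$$
A {\it proof} is a natural deduction term for $\imp$ and $\forall_s$, in which
convertible formulas are identified. Proofs contain System $F$. Its quantifier
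$\forall X.A$ is $\forall_o F{:}S_q.A[X \la (F~\vec z)]$, and it is
instantiated at $B$ by the argument $\lambda\_.B$. In particular we have the
usual types $Nat$ and $Bool$, the numerals $\underline n$, and the two booleans
$\mathbf{0}$ and $\mathbf{1}$, which select their first and second argument
respectively.

The {\it skeleton} of a proof is the pure $\lambda$-term obtained by erasing
the domains of abstractions and replacing each expression passed as an argument
by $I = \lambda y.y$.

\begin{prop}\label{cps}
From a proof $M$ of $Bool$ without hypotheses, one can compute a term $t_M$
with $\Gamma_0,e_0{:}O,e_1{:}O \vdash t_M:O$ and the following property. If the
skeleton of $M$ is convertible to that of the boolean $\mathbf{i}$, then $t_M
\red^* E[e_i]$ for an inert context $E$.
\end{prop}

\begin{proof}
Plotkin's call-by-name translation \cite{Plotkin} turns a proof $M$ of $A$ into
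a witness $\overline M$ of $\neg\neg A$, each hypothesis $B$ becoming $\neg\neg
B$:
$$\overline h = h, \qquad
\overline{\lambda y.M} = \lambda k.\,k(\lambda(y,k').\overline M(k')), \qquad
\overline{M~N} = \lambda k.\,\overline M(\lambda m.\,m(\overline N,k)).$$
An expression passed as an argument is left as it is. Let $h_0$ and $h_1$ be
hypotheses of $Bool$. In the witness $\overline{M~Bool~h_0~h_1}$, replace $h_i$
by $\lambda k.e_i$, and apply the result to $\lambda h.e_0$. This gives a
command $\gamma$ without hypotheses. Let $t_M$ be its unfolding.

Read commands as pure $\lambda$-terms, by currying and by replacing the
expressions passed as arguments by $\overline I$. On pure terms the translation
commutes with substitution, and sends a $\beta$-step to a
$\beta\eta$-conversion. So $\gamma =_{\beta\eta} e_i$, and therefore the
leftmost $\beta$-reduction of $\gamma$ terminates. The run of $\gamma$ follows
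this reduction, so it is finite. A command without hypotheses that cannot take
a step is $e_0$ or $e_1$. Hence the run ends with $e_i$, and $t_M \leadsto
e_i$.
\end{proof}

\subsection{A contradiction is a clock}

Let $R = Nat \imp Bool$. From now on we use a single connective,
$$N_s(x{:}K;A,B) = \forall_s x{:}K.\,A \imp B \imp R,$$
which we read as ``there is no $x$ such that $A$ and $B$''. With a vacuous $x$
of type $S_q$ it gives the Sheffer stroke, so it defines all the classical
connectives and quantifiers. We write ${\sim}_s A$ for $N_s(x{:}S_q;A,A)$ with
$x$ vacuous, and $\sim$ for ${\sim}_o$.

A sequent is {\it derivable} if it follows from identity, cut, the structural
rules, conversion of formulas, and the rules
$$\frac{\Theta,A,B \vdash \Xi}{\Theta \vdash N_s(x{:}K;A,B),\Xi}~
(x \mbox{ fresh}) \qquad\quad
\frac{\Theta \vdash A[x \la u],\Xi \qquad \Theta \vdash B[x \la u],\Xi}
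{\Theta,N_s(x{:}K;A,B) \vdash \Xi}~(u:K).$$
This is classical many-sorted first-order logic, modulo conversion.

The next proposition inserts a function at every step of a paradox. This idea
comes from the looping combinators of \cite{MR,Howe,CH}.

\begin{prop}\label{clock}
Suppose that the empty sequent is derivable. From a Turing machine one can
compute a proof $M$ of $Bool$, without hypotheses, such that if the machine
halts with output $i \in \{0,1\}$, then the skeleton of $M$ is convertible to
that of $\mathbf{i}$.
\end{prop}

\begin{proof}
System $F$ represents the primitive recursive functions. So we can compute a
closed term $\Phi:R \imp R$ of System $F$ such that $\Phi~r~\underline n$ is
convertible to $\mathbf{i}$ if the machine halts within $n$ steps with output
$i \in \{0,1\}$, and to $r~\underline{n+1}$ otherwise. Consider the proofs
generated by
$$p~::=~h~|~\lambda x\,h\,h'.r \qquad\qquad r~::=~\Phi~(p~u~p~p)$$
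where $u$ is an expression. This grammar is closed under the substitution of a
$p$ for a hypothesis.

A derivation of $\Theta \vdash \Xi$ gives a proof $r$ of $R$ under the
hypotheses $\Theta$ and ${\sim}\Xi$. To see this, write $k\cdot p$ for
$\Phi~(k~z_q~p~p)$, and $\langle h\rangle r$ for $\lambda x\,h\,h'.r$ with $x$
and $h'$ unused. Identity gives $k \cdot h$, and cut gives $r_1[k \la \langle
h\rangle r_2]$. The right rule gives $k\cdot(\lambda x\,h\,h'.r)$. The left
rule, with principal hypothesis $g$, gives
$$r_1[k_A \la \langle h\rangle\, r_2[k_B \la \langle h'\rangle\,
\Phi~(g~u~h~h')]].$$

So we have a proof $r_0$ of $R$ without hypotheses. Its free first-order
variables, if any, are declared in $\Gamma_0$. The skeleton of an $r$ without
hypotheses has the form $\Phi~((\lambda x\,h\,h'.r')~I~p~p')$. It thus reduces
to $\Phi$ applied to another closed term of the same form. Hence the skeleton
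of $r_0$ is convertible to a term $\Phi^n(r_n)$ for every $n$. We take $M =
r_0~\underline 0$.
\end{proof}

\subsection{The paradox}

We use Proposition~\ref{walk} a second time, now for expressions and in the
graph $G_C$. The answer type is the sort $o$, and the contexts are the
composites of double negations ${\sim}{\sim}_s[~]$. Every negative edge of
$G_C$ is usable, with
$$O_b = S_b, \qquad \mathsf{up}[A] = \lambda\_.{\sim}_{s_b}A, \qquad
\mathsf{down}[F] = {\sim}(F~\vec z).$$
With these choices, $A \leadsto B$ implies that $A \Leftrightarrow B$ is
derivable.

\begin{definition}[The theory $T_{j,k}$]
Let $k \geq j+3$. The first-order theory $T_{j,k}$ has a sort of objects for
each {\rm level} $n \geq j$, a relation $\in$ between consecutive levels, and a
relation $\Sat$ between the levels $j$ and $k$. It has neither equality nor
extensionality.

A formula $\varphi(u)$, with $u$ of level $k$, is {\rm separated} if its
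variables can be divided into inner and outer ones so that $u$ is the only free
inner variable, $\in$ never relates an inner variable and an outer one, and the
first argument of $\Sat$ is always outer.

The axioms, in which parameters are allowed, are
\begin{itemize}
\item {\rm comprehension}: $\exists p\,\forall x\,(x \in p \Leftrightarrow
\varphi(x))$, for every $\varphi$ in which $p$ is not free,
\item {\rm naming}: $\exists x\,\forall u\,(\Sat(x,u) \Leftrightarrow
\varphi(u))$, for every separated $\varphi$ in which $x$ is not free.
\end{itemize}
\end{definition}

\begin{prop}\label{burali}
The theory $T_{j,k}$ is inconsistent.
\end{prop}

\begin{proof}
Call the objects of level $j$ individuals. Define the equality of two objects
as membership in the same sets. By comprehension, every formula respects it. An
object of level $j+2$ is a {\it pair} of $x$ and $y$ if its members are the
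objects with extension $\{x\}$ or $\{x,y\}$. Pairs exist and determine their
components. An object $u$ of level $k$ {\it codes} the relation ``some pair of
$x$ and $y$ is joined to $u$ by a chain of memberships''. By comprehension,
every definable binary relation on individuals has a code.

So we have second-order logic over the individuals, and with it the elementary
theory of prewellorderings, that is, of well-founded total preorders on sets of
individuals. Their lengths can be compared, the comparison is well-founded, and
no prewellordering has the length of one of its proper initial segments.

Say that $x$ {\it names} the prewellordering $w$ if, for every code $u$ of a
prewellordering, $\Sat(x,u)$ holds exactly when $u$ has the length of $w$. We
show by induction on the length that every $w$ has a name. Let $\nu(x)$ say
that $x$ names a proper initial segment of $w$. Let $u' \sqsubset u$ say that
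$u'$ codes a proper initial segment of the relation coded by $u$. The formula
$$\forall u' \sqsubset u~\exists x\,(\nu(x) \wedge \Sat(x,u'))~~\wedge~~
\forall x\,(\nu(x) \ra \exists u' \sqsubset u~\Sat(x,u'))$$
is separated: its inner variables are $u$, $u'$ and those used to express
$\sqsubset$. Suppose that $u$ codes a prewellordering. By the induction
hypothesis, the formula says that the proper initial segments of $u$ and of $w$
have the same lengths, that is, that $u$ has the length of $w$. So the naming
axiom gives a name for $w$.

Now order the names by the lengths they name. This defines a prewellordering
$W$. Every prewellordering has the length of the initial segment of $W$
strictly below one of its names. Applied to $W$ itself, this is a
contradiction.
\end{proof}

\begin{prop}\label{empty}
The empty sequent is derivable.
\end{prop}

\begin{proof}
We interpret some $T_{j,k}$. Take a rule $(a,b,c)$ as in (ii), and a sort $r
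\in D$ whose type has a positive walk to $a$. Carrying $r$ along this walk
gives a type $L = Z_{a_1} \ra \dots \ra Z_{a_n} \ra r$ of sort $a$.

{\it Levels.} Let $X$ be a type of sort $r$, and put $K_0(X) = X$. By (i), from
every vertex of $D$ there is a walk in $D$ with exactly one negative edge.
Carrying $K_n(X)$ along such a walk gives a negation $K_{n+1}(X)$ of $K_n(X)$.
We write $x \in p$ and $\{x~|~A\}$ for its two schemes. By (iii), from every
vertex of $D$ an even walk leads to a quantifier. Carrying $K_n(X)$ along it
gives a box $Q_n(X)$ of $K_n(X)$, over which formulas may quantify. All these
walks are chosen independently of $X$. For $n \geq 1$ and $v:Q_n(X)$, put
$$\out(v) = \{x~|~\lett(v,\,p.\,x \in p)\}~:~K_n(X).$$
For all expressions $x:K_{n-1}(X)$ and $p:K_n(X)$, we can derive
$$x \in \out(\inn(p)) \Leftrightarrow x \in p. \eqno(1)$$
{\it Over $X$}, a variable of level $n \geq 1$ is a variable of type $K_n(X)$,
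and $\forall x\,A(x)$ is interpreted as the classical quantification of
$A(\out(v))$ over $v:Q_n(X)$. By (1), comprehension is derivable, with
$\inn(\{x~|~A\})$ for the existential variable.

{\it A polymorphic type.} For $k = 5$ or $k = 6$, there is an odd walk in $D$
from the sort of $K_k(X)$ to $b$. It gives a negation $F(X)$ of $K_k(X)$, with
schemes $\abs_F$ and $\app_F$. Put
$$V = \Pi Y{:}L.\,F(Y~\vec z).$$
This type has sort $c$. Carry it along a walk in $D$ to a type $X_0$ of sort
$r$, and let $Y_0 = \lambda\_.X_0$, of type $L$. By Proposition~\ref{walk},
$K_{j-1}(X_0)$ negates $V$ for $j = 1$ or $j = 2$. Let $\abs_V$ and $\app_V$ be
its schemes. Note that $k \geq j+3$.

{\it Naming.} For $x:K_j(X_0)$, $Y:L$, $u:K_k(Y~\vec z)$ and $f:V$, put
$$\Sat_Y(x,u) = \big(\abs_V(g.\,\app_F((g~Y),u)) \in x\big), \qquad
\iota(f) = \inn(\{p~|~\app_V(p,f)\})~:~Q_j(X_0).$$
By (1) and the laws of the negations, we can derive
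$$\Sat_{Y_0}(\out(\iota(f)),u) \Leftrightarrow \app_F((f~Y_0),u). \eqno(2)$$
We interpret $T_{j,k}$ over $X_0$, with $\Sat_{Y_0}$ for $\Sat$. Let
$\varphi(u)$ be separated, and let $Y$ be a variable of type $L$. Interpret the
outer variables over $X_0$ and the inner ones over $(Y~\vec z)$. Use $\Sat_Y$
when the second argument is inner, and $\Sat_{Y_0}$ when it is outer. Because
$\varphi$ is separated, this gives a well-typed formula $A(Y,u)$, and
$$f = \lambda Y{:}L.\,\abs_F(u.\,A(Y,u))$$
has type $V$. By (2), $\Sat_{Y_0}(\out(\iota(f)),u)$ is equivalent to
$A(Y_0,u)$, which is convertible to the interpretation of $\varphi(u)$ over
$X_0$. So the naming axiom is derivable, with $\iota(f)$ for the existential
variable. Proposition~\ref{burali} concludes.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{undec}
If there is a configuration, the convertibility of two terms of the same type
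is $\Sigma^0_1$-complete. If there is a visible configuration, so is type
checking.
\end{theorem}

\begin{proof}
By Propositions~\ref{cps}, \ref{clock} and~\ref{empty}, from a Turing machine
we can compute a term $t$ of type $O$ that reduces to some $E[e_i]$, with $E$
inert, if the machine halts with output $i$. Let $t' = t[e_1 \la e_0]$. If the
output is $0$, then $t$ and $t'$ are convertible. If it is $1$, they have the
distinct normal forms $E[e_1]$ and $E[e_0]$. So the machines for which $t
=_\beta t'$ form a recursively enumerable set that contains those with output
$0$ and avoids those with output $1$. These two sets are effectively
inseparable, so any such set is creative, and hence $\Sigma^0_1$-complete
\cite{Rogers}.

For the second claim, let $T$ be a normal type over $\Gamma_0$ whose sort is in
$U$. We show, by induction on the generation of $U$, that after adding
variables to $\Gamma_0$ some inert context turns every term of type $T$ into a
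type. If the sort is $b$, for a rule $(a,b,c)$ with $c \in U$, we apply the
induction hypothesis to $\lambda y{:}Z_a.[~]$. Suppose it is $a$, for a rule
$(a,b,c)$ with $b \in J$. Some type $T'$ of sort $b$ is obtained by carrying,
along a positive walk, either a sort or a type $Z_s$ with $s$ earlier in $U$.
Declare $f:T \ra T'$. Then $(f~[~]~\vec z)$ is a type, or has type $Z_s$ and
the induction hypothesis applies.

If $C \subseteq U$, then $b_0 \in U$, so there is such a context $E_0$ for $O$.
The judgement
$$\Gamma_0,~e_0{:}O,~e_1{:}O,~y{:}E_0[t] \vdash y:E_0[t']$$
is derivable if the output is $0$, and is not derivable if the output is $1$.
Derivability is recursively enumerable, and we conclude as before.
\end{proof}

\section{The Classification}

\begin{theorem}
For a finite functional pure type system, the following are equivalent:
\begin{itemize}
\item the convertibility of well-typed terms is decidable,
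\item every well-typed term has a normal form,
\item every well-typed term is strongly normalizing,
\item there is no configuration.
\end{itemize}
When they fail, convertibility is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
The fourth statement implies the third by Theorem~\ref{norm}, and the third
implies the second. The second implies the first by confluence. The first
implies the fourth by Theorem~\ref{undec}, which also gives the last sentence.
\end{proof}

\begin{theorem}
For a finite functional pure type system, the following are equivalent:
\begin{itemize}
\item type checking is decidable,
\item every type has a normal form,
\item every type is strongly normalizing,
\item there is no visible configuration.
\end{itemize}
When they fail, type checking is $\Sigma^0_1$-complete. Whether they hold is
decidable in polynomial time from the axioms and rules.
\end{theorem}

\begin{proof}
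In the same way, from Theorem~\ref{norm}, Proposition~\ref{dec} and
Theorem~\ref{undec}.
\end{proof}

\end{document}
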